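\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\providecommand{\HH}{\mathbb{H}}
\providecommand{\CC}{\mathbb{C}}
\providecommand{\RR}{\mathbb{R}}
\providecommand{\NN}{\mathbb{N}}
\providecommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{One-sided nullstellens\"atze beyond polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the quaternionic and the matrix nullstellensatz to polynomials with coefficients in any $k$-algebra $A$ with $\dim_k A<|k|$, such as any countably generated complex algebra. Let $k$ be algebraically closed and let $I$ be a left ideal of $A[x_1,\ldots,x_d]$. Then $f$ vanishes at all directional zeros of $I$ iff for every $b\in A$ some $N$ satisfies $(bf)^N\in I+I(bf)+\ldots+I(bf)^N$. These $f$ form the smallest semiprime left ideal containing $I$, for all $I$ and $d$, iff they do so for $d=0$. The bound on $\dim_k A$ is sharp. Polynomial identities are not the boundary of the theory: we construct a Noetherian domain which contains a free algebra and over which the whole matrix nullstellensatz holds, with finite-dimensional points. For this domain, and for all finitely generated PI algebras, $N$ can be chosen to depend only on $I$.
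\end{abstract}

\maketitle

\section{Introduction}

This paper is about the coefficient algebras over which Hilbert's Nullstellensatz holds for left ideals. J. Cimpri\v{c} \cite[Theorems 1.2 and 1.4]{parallels} showed that the radical of a left ideal has the same four descriptions in $\HH[x_1,\ldots,x_d]$ and in $M_n(k)[x_1,\ldots,x_d]$, where $k$ is algebraically closed. He suggested that a more general theory lies behind this. We will prove a theorem which contains both of his main results and which assumes neither a polynomial identity nor a chain condition.

Let us fix the terminology. Rings are associative and unital, modules are left modules, ideals are two-sided, and the variables $x_i$ are central. Following \cite{cs}, a \textit{directional point} of a ring $B$ is a pair $(V,v)$ where $V$ is a simple $B$-module and $0\ne v\in V$. The \textit{radical} $\sqrt I$ of a left ideal $I$ consists of all $f\in B$ such that $fv=0$ for every directional point with $Iv=0$. Equivalently, it is the intersection of the maximal left ideals containing $I$.

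A left ideal $I$ is \textit{semiprime} if $aBa\subseteq I$ implies $a\in I$. A proper left ideal $I$ is \textit{prime} if $aBb\subseteq I$ implies $a\in I$ or $b\in I$, and it is \textit{completely prime} if $ab\in I$ and $Ib\subseteq I$ imply $a\in I$ or $b\in I$. Maximal left ideals are prime and completely prime, and intersections of prime left ideals are semiprime. The ring $B$ is \textit{strongly left Jacobson} if $\sqrt I=I$ for every semiprime left ideal $I$. Semisimple rings, such as $\HH$ and $M_n(k)$, have this property trivially.

We call an algebra $A$ over an infinite field $k$ \textit{small} if $\dim_k A<|k|$. Finite-dimensional algebras are small, and so are countably generated algebras over $\RR$ or $\CC$. If $A$ is small and $k$ is algebraically closed then, by Lemma \ref{weak}, a directional point of $A[x_1,\ldots,x_d]$ consists of a point $a\in k^d$ and a nonzero vector $v$ in a simple $A$-module. The value of $f$ at this point is $f(a)v$.

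In 2021, G. Alon and E. Paran \cite{ap} described $\sqrt I$ for quaternionic polynomials by completely prime left ideals. The description by prime and semiprime left ideals was proved by Cimpri\v{c} for matrices \cite{matrix} and quaternions \cite{parallels}. The explicit description, claim (1) below, is due to M. Aryapoor for quaternions \cite{aya} and for centrally algebraically closed division rings \cite{cac}, and to Cimpri\v{c} for matrices \cite[Theorem 5.1]{parallels}.

In 2025, Cimpri\v{c} and M. Sch\"otz \cite{cs} proved that $A[x_1,\ldots,x_d]$ is strongly left Jacobson for every finite-dimensional algebra $A$, and that the Weyl algebra in characteristic zero is not. In 2026, Cimpri\v{c} \cite[Theorem C]{pi} extended the positive result to all Jacobson PI rings. He also treated finitely generated left ideals of free algebras \cite[Theorem D]{pi}, and he showed that semiprime left ideals are intersections of prime ones in countably generated algebras but not in general \cite{sep}.

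Theorem \ref{main} is our main result.

\begin{thm}\label{main}
Let $A$ be a small $k$-algebra and let $I$ be a left ideal of $B=A[x_1,\ldots,x_d]$. Then $\sqrt I$ is equal to
\begin{enumerate}
\item the set of all $f\in B$ such that for every $b\in B$ there is $N\in\NN_0$ with
$$(bf)^N\in I+I(bf)+\ldots+I(bf)^N.$$
If $k$ is algebraically closed, or if $A=\HH$, it suffices to take $b\in A$.
\end{enumerate}
Suppose that $k$ is algebraically closed and $A$ is strongly left Jacobson, or that $k$ is perfect and all $M_n(A)$ are strongly left Jacobson. Then $\sqrt I$ is also equal to
\begin{enumerate}[start=2]
\item the intersection of all prime left ideals that contain $I$,
\item the smallest semiprime left ideal that contains $I$.
\end{enumerate}
\end{thm}

The strong left Jacobson property passes to factor rings. So over an algebraically closed field, \textit{a small algebra $A$ is strongly left Jacobson iff $A[x_1,\ldots,x_d]$ is}. This is a one-sided analogue of the theorem of Goldman and Krull on commutative Jacobson rings. All three claims can fail when $\dim_kA=|k|$; see Remark \ref{sharp}.

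In \cite{aya} and \cite{parallels} the exponent $N$ is allowed to depend on $b$ and $f$. Theorem \ref{uniform} removes this dependence, over any field, and it allows different factors.

\begin{thm}\label{uniform}
Let $B$ be a left Noetherian ring or a finitely generated PI algebra over a field. For every left ideal $I$ there is $N\ge1$ such that
$$f_1\cdots f_N\in I+If_N+If_{N-1}f_N+\ldots+If_2\cdots f_N$$
for all $f_1,\ldots,f_N$ in the smallest semiprime left ideal containing $I$.
\end{thm}

In view of \cite{cs} and \cite{pi}, one might expect that a small prime complex algebra is strongly left Jacobson only if it is PI. Theorem \ref{example} disproves this, even for Noetherian domains. Hence claims (2) and (3) of Theorem \ref{main} apply to prime algebras that are not covered by \cite{pi}.

\begin{thm}\label{example}
Over every uncountable algebraically closed field $k$ there is a Noetherian domain $A$ of countable dimension which contains a free algebra of infinite rank and has the following properties. For all $n\ge1$ and $d\ge0$, every simple module over $B=M_n(A)[x_1,\ldots,x_d]$ is finite-dimensional. For every left ideal $I$ of $B$ there is $N\ge1$ such that $\sqrt I$ is equal to
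\begin{enumerate}
\item the set of all $f\in B$ such that $(bf)^N\in I+I(bf)+\ldots+I(bf)^{N-1}$ for every $b\in M_n(A)$,
\item the intersection of all completely prime left ideals that contain $I$,
\item the intersection of all prime left ideals that contain $I$,
\item the smallest semiprime left ideal that contains $I$.
\end{enumerate}
\end{thm}

Completely prime left ideals cannot be added to Theorem \ref{main}. Indeed, for upper triangular $2\times2$ matrices the indecomposable module of length two is cyclic, has only scalar endomorphisms, and has a nonzero radical.

In the appendix we show that, in characteristic zero, the expectation above is correct for simple algebras and for Noetherian algebras satisfying the Dixmier--Moeglin equivalence. We do not know whether it is correct for finitely generated algebras.

\section{Semiprime modules and field extensions}\label{secsemi}

For an ideal $K$ of $B$ and a $B$-module $U$, write $\ann_U(K)$ for the submodule $\{u\in U\mid Ku=0\}$. As in \cite{pi,sep}, a module $M$ is \textit{semiprime} if
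$$KM\cap\ann_M(K)=0\quad\text{for every ideal }K.$$
A nonzero module is \textit{prime} if all its nonzero submodules have the same annihilator. A left ideal $I$ is prime, or semiprime, iff the module $B/I$ is; see \cite[Section 3]{sep}.

Submodules and products of semiprime modules are semiprime, so every module has a largest semiprime quotient. In a semiprime module, $K^su=0$ implies $Ku=0$. If a ring $B'$ is generated by $B$ and central elements, then every semiprime $B'$-module is semiprime over $B$, as one sees from the ideals $KB'$.

Semiprimeness can be lost under an inseparable field extension. In this section we show that it can be restored without losing any element of the original module.

\begin{thm}\label{extension}
Let $E\subseteq L$ be fields, $B$ an $E$-algebra and $M$ a semiprime $B$-module. Then $M$ maps injectively into the largest semiprime quotient of the $(B\otimes_EL)$-module $M\otimes_EL$.
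\end{thm}

The proof rests on two lemmas. The first one replaces the separation by prime submodules used in \cite{pi}, which is not available for general rings.

\begin{lem}\label{embed}
Let $U$ be a submodule of $M$ such that $KM\cap\ann_U(K)=0$ for every ideal $K$. Then $U$ maps injectively into a semiprime quotient of $M$. In particular, if $M$ is semiprime and an ideal $J$ annihilates a submodule $U$, then $U$ maps injectively into a semiprime quotient of $M/JM$.
\end{lem}

\begin{proof}
By Zorn's lemma there is a submodule $N$ which is maximal subject to
$$(KM+N)\cap\ann_U(K)=0\quad\text{for every ideal }K.$$
Taking $K=0$ gives $N\cap U=0$. To see that $M/N$ is semiprime, pick an ideal $H$ and $w\in HM+N$ with $Hw\subseteq N$. If $v\in(KM+N+Bw)\cap\ann_U(K)$, then $Hv\subseteq(KM+N)\cap\ann_U(K)=0$. Therefore
$$v\in((K+H)M+N)\cap\ann_U(K+H)=0.$$
By maximality, $w\in N$.

For the last claim, note that $(K+J)M\cap\ann_M(K+J)=0$ for every $K$. Thus $U\cap JM=0$, and the image of $U$ in $M/JM$ satisfies the hypothesis.
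\end{proof}

\begin{lem}\label{root}
Let $M$ be a semiprime $B$-module and let $f\in B[t]$ be monic, central and of positive degree. Then $M$ maps injectively into the largest semiprime quotient of the $B[t]$-module $M[t]/fM[t]$.
\end{lem}

\begin{proof}
Suppose that the kernel $U_0$ is nonzero. We will get a contradiction by finding a semiprime quotient of $M[t]/fM[t]$ in which $U_0$ has a nonzero image. The subscript $<r$ will denote polynomials of degree less than $r$.

Consider pairs $(U,H)$ where $U$ is a nonzero submodule of $U_0$ and $H$ is an ideal of $B[t]$ with $f\in H$ and $H\cap B=\Ann(U)$. One such pair is $(U_0,\Ann(U_0)[t]+fB[t])$. Choose a pair for which the least degree $r$ of an element of $H\setminus\Ann(U)[t]$ is as small as possible. Then $r\ge1$. By Lemma \ref{embed} we may replace $B$ by $B/\Ann(U)$ and $M$ by a semiprime quotient of $M/\Ann(U)M$ which contains $U$. Now $U$ is faithful and $H$ has no nonzero element of degree less than $r$. The minimality of $r$ still applies to submodules of $U$.

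Let $K\ne0$ be the ideal of $B$ formed by the coefficients of $t^r$ in the elements of $H$ of degree at most $r$. Each $\kappa\in K$ comes from a unique such element $g_\kappa$. By uniqueness, $g_{a\kappa b}=ag_\kappa b$ for $a,b\in B$. In particular,
$$\kappa'g_\kappa=g_{\kappa'}\kappa\quad\text{for }\kappa,\kappa'\in K.$$
Write $G=\sum_\kappa g_\kappa M[t]$. If $w$ has leading term $mt^e$ with $e\ge r$, then $\kappa w-g_\kappa mt^{e-r}$ has smaller degree. By induction, for every submodule $M_1$ of $M$, every $w\in M_1[t]$ and every $h\in B[t]$, all large $s$ satisfy
\begin{align}
K^sw&\subseteq(KM_1)[t]_{<r}+G,\label{div1}\\
K^sh&\subseteq B[t]_{<r}+\textstyle\sum_\kappa g_\kappa B[t].\label{div2}
\end{align}
For $h\in H$ the remainders in \eqref{div2} lie in $H$, so they vanish. Hence the submodule
$$N=\{w\in M[t]\mid K^sw\subseteq G\text{ for some }s\}$$
contains $HM[t]$, and $\bar M=M[t]/N$ is a quotient of $M[t]/fM[t]$.

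We claim that
\begin{equation}\label{low}
N\cap(KM)[t]_{<r}=0.
\end{equation}
Suppose first that $w=\sum g_\kappa m_\kappa\in G$ has degree less than $r$, and put $m=\sum\kappa m_\kappa\in(KM)[t]$. Then $\kappa'w=g_{\kappa'}m$ for all $\kappa'\in K$. If $m\ne0$, comparing degrees shows that $K$ annihilates the leading coefficient of $m$, contrary to semiprimeness. So $Kw=0$. It follows that an element of $N$ of degree less than $r$ is annihilated by a power of $K$, and thus by $K$. Semiprimeness now gives \eqref{low}.

Let $\bar U$ be the image of $(KU)[t]$ in $\bar M$. By \eqref{low}, the nonzero module $KU$ embeds into $\bar U$. So it suffices to verify the hypothesis of Lemma \ref{embed} for $\bar U\subseteq\bar M$. Suppose that
$$W=H'\bar M\cap\ann_{\bar U}(H')\ne0$$
for an ideal $H'$ of $B[t]$. By \eqref{div1} and the definition of $N$, some nonzero $w\in(KU)[t]_{<r}$ has its image $\bar w$ in $W$. Choose $w$ with the fewest nonzero coefficients and let $u$ be one of them. For $b\in B$, the conditions $bu=0$, $bw=0$ and $b\bar w=0$ are equivalent, by this choice and by \eqref{low}. Thus the ideals
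$$J_1=\Ann_B(Bu),\qquad H_1=\Ann_{B[t]}(B[t]\bar w)\supseteq H+H'$$
satisfy $H_1\cap B=J_1$. By the minimality of $r$, all elements of $H_1$ of degree less than $r$ lie in $J_1[t]$. So \eqref{div2} gives $K^sh\subseteq J_1[t]+H$ for each $h\in H_1$ and all large $s$.

Since $\bar w\in H_1\bar M$, some $K^s\bar w$ lies in the image of $(J_1M)[t]$. No power of $K$ annihilates a nonzero element of $KM$. We can therefore pick $c\in K^s$ with $cu\ne0$. By \eqref{div1} we can then pick $c'$ in a power of $K$ such that $c'cu\ne0$ and $c'cw$ is congruent modulo $N$ to an element of $(KJ_1M)[t]_{<r}$. By \eqref{low} this congruence is an equality. Hence $c'cu\in J_1M\cap\ann_M(J_1)=0$, a contradiction.
\end{proof}

We can now prove Theorem \ref{extension}.

\begin{proof}
It suffices to embed $M$ into some semiprime $(B\otimes_EL)$-module. We may enlarge $L$, so assume that it contains an algebraic closure $\bar E$ of $E$.

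For a finite extension $E'$ of $E$ in $\bar E$, let $M(E')$ be the largest semiprime quotient of $M\otimes_EE'$. If $E'\subseteq E''$, then $M(E'')$ is semiprime over $B\otimes_EE'$, so there is a natural map $M(E')\to M(E'')$. It is injective, because repeated use of Lemma \ref{root} embeds $M(E')$ into a semiprime $(B\otimes_EE'')$-module. The union $M'$ of all $M(E')$ contains $M$. It is semiprime over $B'=B\otimes_E\bar E$, since a relation $w=\sum h_im_i$ with $h_i\in H$ and $Hw=0$ already holds over some $E'$.

Finally, $M'\otimes_{\bar E}L$ is semiprime. Otherwise there is a nonzero $w=\sum h_im_i$ with $h_i\in B'\otimes_{\bar E}L$ and $h_iB'w=0$. The elements $h_i,m_i$ have coefficients in a finitely generated $\bar E$-subalgebra $R$ of $L$. By Hilbert's Nullstellensatz, some $\bar E$-algebra homomorphism $R\to\bar E$ sends $w$ to a nonzero element of $M'$. It preserves the relations above, contrary to the semiprimeness of $M'$.
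\end{proof}

\section{Maximal left ideals}\label{secmax}

In this section we prove claims (2) and (3) of Theorem \ref{main}. If $k$ is countable then $A$ is finite-dimensional and these claims are the main result of \cite{cs}. For uncountable $k$ they will follow from Theorem \ref{ascent}.

Write $\rad M$ for the intersection of the maximal submodules of $M$. By Morita equivalence, $M_n(A)$ is strongly left Jacobson iff $\rad M=0$ for every semiprime $A$-module $M$ with $n$ generators.

\begin{thm}\label{ascent}
Let $A$ be a small algebra over an uncountable perfect field $k$. If all finitely generated semiprime $A$-modules have zero radical, then so do all finitely generated semiprime $A[x]$-modules. If $k$ is algebraically closed, the same holds with ``cyclic'' in place of ``finitely generated''.
\end{thm}

We treat torsion and torsion-free elements separately. In the next two lemmas, $A$ satisfies one of the two hypotheses of Theorem \ref{ascent}, and $M$ is a semiprime $A[x]$-module which is, accordingly, finitely generated or cyclic.

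\begin{lem}\label{torsion}
The $k[x]$-module $\rad M$ is torsion-free.
\end{lem}

\begin{proof}
Otherwise some nonzero $u\in\rad M$ is annihilated by an irreducible $p\in k[x]$. By Lemma \ref{embed}, $u$ has a nonzero image in a semiprime quotient $M'$ of $M/pM$. As an $A$-module, $M'$ is semiprime and finitely generated. It is cyclic if $M$ is cyclic and $p$ is linear. So there is an $A$-linear map from $M'$ to a simple $A$-module $V$ which does not annihilate $u$.

Put $E=k[x]/(p)$. We obtain an $(A\otimes_kE)$-linear map $M'\to\Hom_k(E,V)$ which does not annihilate $u$. Its target is semisimple over $A$. Since $E/k$ is separable, it is also semisimple over $A\otimes_kE$. This contradicts $u\in\rad M$.
\end{proof}

\begin{lem}\label{generic}
If $0\ne u\in M$ and $A[x]u$ is torsion-free over $k[x]$, then $u\notin\rad M$.
\end{lem}

\begin{proof}
Choose $k$-bases of $A$ and $M$ containing $1$ and $u$ respectively. The structure constants of the algebra $A$ and of the $A[x]$-module $M$ generate a subfield $k_0$ with $|k_0|<|k|$. The $k_0$-spans of the bases are an algebra $A_0$ and an $A_0[x]$-module $M_0$ with $A=A_0\otimes_{k_0}k$ and $M=M_0\otimes_{k_0}k$. The module $M_0$ is semiprime.

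Put $U_0=A_0[x]u$ and $E=k_0(x)$. Let $U_E\subseteq M_E$ be the localizations of $U_0\subseteq M_0$ at $k_0[x]\setminus\{0\}$. By assumption $U_0$ embeds into $U_E$. Let $K$ be an ideal of $A_0\otimes_{k_0}E$ and put $K_0=K\cap A_0[x]$. If $w\in KM_E\cap\ann_{U_E}(K)$, then clearing denominators gives a nonzero $p\in k_0[x]$ with
$$pw\in K_0M_0\cap\ann_{U_0}(K_0)=0.$$
So $w=0$. By Lemma \ref{embed}, $u$ has a nonzero image in a semiprime quotient $M'$ of $M_E$.

Choose $\lambda\in k$ transcendental over $k_0$ and embed $E$ into $k$ by $x\mapsto\lambda$. Then
$$(A_0\otimes_{k_0}E)\otimes_Ek=A,\qquad M_E\otimes_Ek=M/(x-\lambda)M.$$
By Theorem \ref{extension} applied to $M'$, the element $u$ has a nonzero image in a semiprime quotient $M''$ of $M/(x-\lambda)M$. The generators of $M$ generate $M''$ over $A$, so $\rad M''=0$. Hence $u\notin\rad M$.
\end{proof}

The two lemmas give $\rad M=0$, which proves Theorem \ref{ascent}. As $k$ is uncountable, $A[x]$ is again small. Induction on $d$ gives claim (3) of Theorem \ref{main}. Claim (2) follows because maximal left ideals are prime and prime left ideals are semiprime.

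\begin{rem}\label{sharp}
Over every infinite field $k$, Theorem \ref{main} fails for algebras of dimension $|k|$. Claim (1) fails for the local ring $A=k[s]_{(s)}$ with $d=0$, $I=0$ and $f=s$.

For claims (2) and (3), let $A$ be the quotient division ring of $k(q,s)[t;\sigma]$, where $\sigma$ fixes $k(q)$ and $\sigma(s)=qs$. Its center is $k(q)$, and all $M_n(A)$ are semisimple. Put $B=A[x]$ and $I=B(x-s)^2$. Both composition factors of $B/I$ are isomorphic to $V=B/B(x-s)$, which is $A$ with $x$ acting by right multiplication by $s$. Every nonzero ideal of $B$ meets $k(q)[x]$ nontrivially, so $V$ is faithful and $I$ is prime. In terms of Laurent series, $x-s$ acts on $V$ by
$$\textstyle\sum c_jt^j\mapsto\sum(q^j-1)sc_jt^j.$$
This map has the same kernel as its square. Hence $x-s\in\sqrt I\setminus I$.
\end{rem}

\section{An explicit Nullstellensatz}\label{secexplicit}

Here we prove claim (1) of Theorem \ref{main} and Theorem \ref{uniform}. Lemma \ref{weak} serves as the weak nullstellensatz. Its proof is the cardinality argument of S. A. Amitsur \cite{amitsur}.

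\begin{lem}\label{weak}
Let $A$ be small, $d\ge1$, and let $V$ be a simple $A[x_1,\ldots,x_d]$-module. Then each $x_i$ acts on $V$ algebraically over $k$, and $V$ is semisimple over $A[x_1,\ldots,x_{d-1}]$. If $k$ is algebraically closed, each $x_i$ acts as a scalar and $V$ is simple over $A$.
\end{lem}

\begin{proof}
If $k$ is countable then $V$ is finite-dimensional by \cite{cs}. Otherwise $\dim_kV<|k|$. A transcendental $x_i$ would make $V$ a vector space over $k(x_i)$, which has dimension $|k|$. So in both cases the image of $k[x_i]$ in the division ring of endomorphisms of $V$ is a finite field extension of $k$. This proves the first and the last claim.

Let $e$ be the degree of this extension for $i=d$. The module $V$ is finitely generated over $C=A[x_1,\ldots,x_{d-1}]$, so it has a maximal $C$-submodule $W$. The kernel of the $C$-linear map $V\to(V/W)^e$, $v\mapsto(x_d^jv+W)_{0\le j<e}$, is a proper $C[x_d]$-submodule. So it is zero.
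\end{proof}

Claim (1) of Theorem \ref{main} now follows by the Rabinowitsch trick, in the form used in \cite{aya} and \cite{parallels}.

\begin{proof}
Let $f\in\sqrt I$, $b\in B$ and $g=bf$. Suppose that $I$ and $1-yg$ generate a proper left ideal of $B[y]$. Then there is a directional point $(V,v)$ of $B[y]$ with $Iv=0$ and $v=ygv$. By Lemma \ref{weak}, $V$ is semisimple over $B$. Hence $gv=0$, a contradiction. Therefore, for some $N$,
$$1=\sum_{j=0}^Nl_jy^j+\sum_{j=0}^{N-1}h_jy^j(1-yg),\qquad l_j\in I,\ h_j\in B.$$
Multiplying the coefficient of $y^j$ by $g^{N-j}$ on the right and summing over $j$, we get $g^N=\sum_jl_jg^{N-j}$.

Conversely, let $(V,v)$ be a directional point with $Iv=0$ and $fv\ne0$. Choose $b\in B$ with $bfv=v$. We can take $b\in A$ if $V$ is simple over $A$. This holds for algebraically closed $k$ by Lemma \ref{weak} and for $A=\HH$ by \cite[Theorem 1.1]{ap}. Then $(bf)^N$ fixes $v$ while every $I(bf)^j$ annihilates it.
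\end{proof}

We turn to Theorem \ref{uniform}. Let $B$ be as in that theorem and write $\hat I$ for the smallest semiprime left ideal containing $I$. We use two known properties of $B$. It has the ascending chain condition on prime ideals, and every proper ideal contains a finite product of prime ideals that contain it. In the PI case the second property relies on the Braun--Kemer--Razmyslov theorem that the prime radical of a finitely generated PI algebra is nilpotent; see \cite{braun} and \cite[Chapter 13]{mr}.

\begin{lem}\label{conductor}
For every prime ideal $P$ of $B$ there is an ideal $K\supsetneq P$ with $K\hat I\subseteq I+P$.
\end{lem}

\begin{proof}
Passing to $B/P$, we may assume that $P=0$.

Let $B$ be left Noetherian. The elements of $B/I$ annihilated by some nonzero ideal form a finitely generated submodule $T$. So one nonzero ideal $K$ annihilates $T$. If $K'\ne0$ is an ideal and $K'w\subseteq T$, then $KK'w=0$, whence $w\in T$. Thus $(B/I)/T$ is prime or zero, and $\hat I/I\subseteq T$.

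Let $B$ be a finitely generated PI algebra. Inverting its nonzero central elements gives a simple Artinian ring $Q$. The trace ring $T$ of $B$ is a Noetherian ring between $B$ and $Q$, and it has a nonzero ideal $C$ contained in $B$; see \cite[\S13.6 and \S13.9]{mr}. Every nonzero ideal of $B$ contains a nonzero central element, so $QI\cap B$ is prime or equal to $B$. It therefore contains $\hat I$. As $QI\cap T$ is a finitely generated left ideal of $T$, some nonzero central $c\in B$ satisfies $c(QI\cap T)\subseteq TI$. Then $Cc\hat I\subseteq CTI\subseteq I$.
\end{proof}

We can now prove Theorem \ref{uniform}.

\begin{proof}
For a sequence $f=(f_1,\ldots,f_N)$ write $\Sigma(f)=I+If_N+\ldots+If_2\cdots f_N$. For the concatenation of $f$ and $g=(g_1,\ldots,g_{N'})$ we have
$$\Sigma(f,g)=\Sigma(f)g_1\cdots g_{N'}+\Sigma(g).$$
Call an ideal $J$ \textit{good} if there is $N\ge1$ such that $f_1\cdots f_N\in J+\Sigma(f)$ for all $f_i\in\hat I$. The ideal $B$ is good, and so is every ideal containing a good one. The displayed formula gives two more rules. If $J$ and $J'$ are good with exponents $N$ and $N'$, then $JJ'$ is good with exponent $N+N'$. If $K$ is good with exponent $N$ and $K\hat I\subseteq I+J$, then $J$ is good with exponent $N+1$.

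Suppose that $0$ is not good. By the first rule some prime ideal is not good. Choose a maximal such prime $P$. By the first rule again, every ideal properly containing $P$ is good. Now Lemma \ref{conductor} and the second rule show that $P$ is good, a contradiction.
\end{proof}

\section{A Nullstellensatz without a polynomial identity}\label{secexample}

This section is devoted to the proof of Theorem \ref{example}. The algebra $A$ will be obtained by scalar extension from an intersection of countably many subrings of a free field. Each subring has a matrix ring as its residue ring, and this matrix ring is chosen to supply a directional zero for one system of equations.

Let $k_0\subseteq k$ be the algebraic closure of the prime field. Unmarked tensor products are over $k_0$. Let $Y$ be a countably infinite set of noncommuting variables and let $D$ be the \textit{free field}, i.e.\ the universal division ring of fractions of $k_0\langle Y\rangle$. A \textit{pencil} is a matrix $\Lambda=\Lambda_0+\sum_{j=1}^g\Lambda_jy_j$ with $\Lambda_j\in M_r(k_0)$ and $y_j\in Y$. It is \textit{full} if it is invertible over $D$. We need three known facts.
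\begin{enumerate}
\item[(F1)] The ring $D$ is the universal localization of $k_0\langle Y\rangle$ at the full pencils. Its center is $k_0$. Every finite subset of $D$ lies in the $k_0$-span of the entries of $\Lambda^{-1}$ for some full pencil $\Lambda$. See \cite[Chapter 7]{fir}.
\item[(F2)] Let $\mathcal T$ be a linear space of square matrices over an infinite field $E$. If $\dim\mathcal TU\ge\dim U$ for every subspace $U$ of the column space, then $\mathcal T\otimes_EM_s(E)$ contains an invertible matrix for some $s$. See \cite{iqs}.
\item[(F3)] Let $S$ be a division $k_0$-algebra of infinite dimension over its center. Then every full pencil is invertible at some tuple of elements of $S$. This is the specialization lemma of Amitsur and Cohn \cite[\S6.2]{skew}. It applies because $k_0$ is infinite and because a full pencil, being invertible at some tuple of matrices over $k_0$, remains full when coefficients from $S$ are allowed.
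\end{enumerate}

\begin{lem}\label{dnoeth}
For every field $E\supseteq k_0$, the ring $D_E=D\otimes E$ is a simple Noetherian domain with center $E$.
\end{lem}

\begin{proof}
It is simple with center $E$ because $D$ has center $k_0$. Any two nonzero elements lie in $D\otimes R$ for a finitely generated subalgebra $R$ of $E$, and both stay nonzero under some homomorphism $R\to k_0$. So $D_E$ is a domain. For a finitely generated extension $E$, it is a central localization of a factor ring of a polynomial ring over $D$, hence Noetherian. By taking unions, $D_E$ is always an Ore domain.

By (F1), $D_E$ is a universal localization of the hereditary ring $E\langle Y\rangle$. So it is hereditary by \cite[Theorem 5.3]{bd}. Take a dual basis $(a_i,\phi_i)$ of a nonzero one-sided ideal. By the Ore condition, every nonzero $\phi_i$ is injective. Almost all $\phi_i$ vanish at a given nonzero element, so almost all are zero. Thus the ideal is finitely generated.
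\end{proof}

Lemma \ref{approx} completes a finite part of a $D_E$-module to a finite-dimensional representation. For free algebras this is the idea of Bergman's Nullstellensatz \cite{hm}. Here we must also keep a given pencil invertible.

\begin{lem}\label{approx}
Let $M$ be a $D_E$-module, let $m_1,\ldots,m_l\in M$ be not all zero, and let $\Lambda$ be a full pencil in $y_1,\ldots,y_g$. Let $W_0$ be the $E$-span of all $m_a$ and $cm_a$, where $c$ runs through the entries of $\Lambda^{-1}$. There exist $n$, a tuple $\rho\in M_n(E)^g$ and an injective linear map $\iota\colon W_0\to E^n$ such that $\Lambda(\rho)$ is invertible and
$$\iota(cm_a)=c(\rho)\iota(m_a)$$
for all $a$ and $c$. Here $c(\rho)$ is the block of $\Lambda(\rho)^{-1}$ in the position of $c$.
\end{lem}

\begin{proof}
In this proof, tensor products and dimensions are over $E$. Put $y_0=1$ and let $r$ be the size of $\Lambda$. Choose a finite-dimensional vector space $W\supseteq\sum_{j=0}^gy_jW_0$ with $\dim W>r\dim W_0$. Let $\mathcal T$ consist of all operators $\sum_{j=0}^g\Lambda_j\otimes T_j$ on $E^r\otimes W$ for which there is $\gamma\in E$ with
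$$T_jw=\gamma y_jw\quad\text{for all }w\in W_0\text{ and all }j.$$

We verify the condition in (F2). Given $U\subseteq E^r\otimes W$, let $P\subseteq E^r$ be spanned by all $(1\otimes\phi)U$, where $\phi\in W^*$ vanishes on $W_0$. Put $Q=\sum_{j=0}^g\Lambda_jP$. Then $U\subseteq P\otimes W+E^r\otimes W_0$. Using $\gamma=0$ and a single $T_j$ of rank one, we get $Q\otimes W\subseteq\mathcal TU$. Since $\Lambda$ is invertible over the quotient division ring of $D_E$, we have $\dim Q\ge\dim P$. If the inequality is strict, then
$$\dim\mathcal TU\ge(\dim P+1)\dim W>\dim P\dim W+r\dim W_0\ge\dim U.$$

Suppose that $\dim Q=\dim P$. In bases adapted to $P$ and $Q$, both $\Lambda$ and $\Lambda^{-1}$ are block triangular with square diagonal blocks. So $\Lambda$ induces a bijection $(E^r/P)\otimes M\to(E^r/Q)\otimes M$. The image $\bar U$ of $U$ in $(E^r/P)\otimes W$ lies in $(E^r/P)\otimes W_0$. On this space, an element of $\mathcal T$ with $\gamma=1$ induces the same map as $\Lambda$. Hence $\bar U$ embeds into $\mathcal TU/(Q\otimes W)$, and again
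$$\dim\mathcal TU\ge\dim P\dim W+\dim\bar U\ge\dim U.$$

By (F2) there are operators $T_j$ on some $W\otimes E^s$ and a matrix $\Gamma\in M_s(E)$ such that $\sum\Lambda_j\otimes T_j$ is invertible and
$$T_j(w\otimes e)=y_jw\otimes\Gamma e\quad\text{for }w\in W_0,\ e\in E^s.$$
On the linear space of solutions of these equations, the invertibility of $T_0$ and $\Gamma$ is another nonempty Zariski open condition. So we may assume it as well. Put $\rho_j=T_jT_0^{-1}$ and $\iota(w)=w\otimes e_1$ for $w\in W$. Then $\Lambda(\rho)$ is invertible and $\rho_j\iota(w)=\iota(y_jw)$ for $w\in W_0$. Each column $\xi=\Lambda^{-1}(e_b\otimes m_a)$ has entries in $W_0$. Therefore $\Lambda(\rho)\iota(\xi)=e_b\otimes\iota(m_a)$, which gives the required formula.
\end{proof}

Lemma \ref{lift} deforms a matrix representation of $k_0\langle Y\rangle$ to a representation of all of $D$.

\begin{lem}\label{lift}
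Let $E\supseteq k_0$ be a field. There is a division $k_0$-algebra $S$ with a discrete valuation ring $\OO$ and a central uniformizer $\varepsilon$ such that $\OO/\varepsilon\OO$ is the rational function field $E(p,q)$ and the following holds. For every family $(\xi_y)_{y\in Y}$ in $M_n(\OO)$ there is a $k_0$-algebra homomorphism $\theta\colon D\to M_n(S)$ with $\theta(y)\in\xi_y+\varepsilon^2M_n(\OO)$ for all $y$.
\end{lem}

\begin{proof}
Let $R$ be the algebra over $E[\varepsilon]_{(\varepsilon)}$ with generators $p,q$ and the relation $pq=(1+\varepsilon)qp$. It is a Noetherian domain with $R/\varepsilon R=E[p,q]$. So the $\varepsilon$-adic order extends to a valuation on its quotient division ring, with residue field $E(p,q)$. Let $S$ be the completion. If $S$ had finite dimension over its center, taking determinants in $pq=(1+\varepsilon)qp$ would show that $1+\varepsilon$ is a root of unity. So (F3) applies to $S$.

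The product $\Xi=\prod_y(\xi_y+\varepsilon^2M_n(\OO))$ is completely metrizable. For a full pencil $\Lambda$, the set of $\zeta\in\Xi$ for which $\Lambda(\zeta)$ is invertible over $S$ is open. To see that it is dense, use (F3) to choose a tuple $\eta$ of scalar matrices in $M_n(S)$ with $\Lambda(\eta)$ invertible. For $\zeta\in\Xi$ and central $t$,
$$\Lambda(\zeta+t(\eta-\zeta))=(1-t)\Lambda(\zeta)+t\Lambda(\eta).$$
This matrix is invertible for all but finitely many $t$, since $\Lambda(\eta)^{-1}\Lambda(\zeta)$ has only finitely many central eigenvalues. Changing only the variables that occur in $\Lambda$ and taking $t=\varepsilon^j$ with $j$ large gives the density.

There are countably many pencils. By Baire's theorem, some $\zeta\in\Xi$ makes all full pencils invertible. By (F1), $y\mapsto\zeta_y$ extends to $D$.
\end{proof}

Let us construct $A$. A \textit{system} is a triple $(E,G,u)$ where $E$ is a finitely generated field extension of $k_0$, $G$ is a finite matrix over $D_E$, and $u$ is a row over $D_E$ of the same width which is not a left linear combination of the rows of $G$. Up to $k_0$-isomorphism of $E$ there are countably many systems. List them as $(E_i,G_i,u_i)$, $i\ge1$, and list the elements of $D$ as $c_1,c_2,\ldots$ Split $Y$ into two infinite sets $Y'$ and $Z$.

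We choose variables $z_i\in Z$ and finite sets $Y_i\subseteq Y$ recursively, starting from $Y_0=\emptyset$. At step $i$, use (F1) to choose a full pencil $\Lambda$ with two properties. The $k_0$-span of the entries of $\Lambda^{-1}$ contains $c_1,\ldots,c_i$ and $z_1^{-1},\ldots,z_{i-1}^{-1}$. Their $E_i$-span contains the entries of $G_i$ and $u_i$. Let $Y_i$ consist of $Y_{i-1}$, the variables $z_1,\ldots,z_{i-1}$ and the variables of $\Lambda$.

Regard $\Lambda$ as a pencil in $Y_i$. Apply Lemma \ref{approx} to the $D_{E_i}$-module with generators $m_a$ whose relations are the rows of $G_i$. We obtain $n_i$, $\rho$ and $\iota$. Pick $z_i\in Z\setminus Y_i$, put $K_i=E_i(p,q)$, and apply Lemma \ref{lift} over $E_i$ to the following family:
\begin{itemize}
\item $\xi_y$ is a lift of $\rho_y$ for $y\in Y_i$;
\item $\xi_{z_i}=\varepsilon$, and $\xi_y=1$ for all other $y\in Z\setminus Y_i$;
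\item the residues of the $\xi_y$ with $y\in Y'\setminus Y_i$ run through the countable set $M_{n_i}(K_i)$.
\end{itemize}
Let $\theta_i$ be the resulting homomorphism. Put $O_i=\theta_i^{-1}(M_{n_i}(\OO))$ and let $\pi_i\colon O_i\to M_{n_i}(K_i)$ be the reduction of $\theta_i$ modulo $\varepsilon$.

The matrix $\theta_i(\Lambda)$ is invertible modulo $\varepsilon$. So every entry $c$ of $\Lambda^{-1}$ lies in $O_i$ and $\pi_i(c)=c(\rho)$. Extend $\pi_i$ linearly to $O_i\otimes E_i$ and let $v_i$ be the column formed by the vectors $\iota(m_a)$. Then Lemma \ref{approx} gives
\begin{equation}\label{witness}
\pi_i(G_i)v_i=0,\qquad\pi_i(u_i)v_i\ne0.
\end{equation}
Finally, define
$$A_0=\bigcap_{i\ge1}O_i,\qquad A_E=A_0\otimes E,\qquad A=A_k.$$
Since $k\langle Y\rangle\subseteq A\subseteq D_k$, the algebra $A$ is a domain of countable dimension which contains a free algebra. A product of elements $z_i$ will be called a \textit{monomial}.

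\begin{lem}\label{normal}
For every $i$ we have $z_iA_0=A_0z_i$, and $\pi_i$ induces an isomorphism $A_0/z_iA_0\cong M_{n_i}(K_i)$. Conjugation by $z_i$ is trivial on this factor ring. The ring $D$ is the Ore localization of $A_0$ at the monomials.
\end{lem}

\begin{proof}
The element $z_i$ is a unit of $O_j$ for $j\ne i$. For $j<i$ this holds because $\pi_j(z_i)=1$, and for $j>i$ by the choice of the pencil at step $j$. Moreover, $\theta_i(z_i)\in\varepsilon(1+\varepsilon M_{n_i}(\OO))$. So $z_i$ normalizes every $O_j$, the kernel of $\pi_i$ on $A_0$ is $z_iA_0$, and $\pi_i(z_i^{-1}az_i)=\pi_i(a)$. The map $\pi_i$ is already surjective on $k_0\langle Y\rangle$.

Every $c\in D$ lies in almost all $O_i$. Let $z$ be a product of sufficiently high powers of the $z_i$ with $c\notin O_i$. Then $zc$ and $cz$ lie in $A_0$.
\end{proof}

\begin{lem}\label{anoeth}
The algebra $A$ is Noetherian.
\end{lem}

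\begin{proof}
We treat left ideals; the other side is symmetric. For a monomial $z$, the module $A_E/A_Ez$ has a finite filtration with factors $A_E/A_Ez_i\cong M_{n_i}(K_i\otimes E)$. So it is Noetherian, because each $K_i$ is a finitely generated extension of $k_0$.

If $0\ne c\in A_0$, then $zc^{-1}\in A_0$ for some monomial $z$, i.e.\ $z\in A_0c$. Hence $A_0$ is left Noetherian. Therefore so is $A_E$ for every finitely generated extension $E$.

Let $I$ be a left ideal of $A$. By Lemma \ref{dnoeth}, finitely many elements of $I$ generate $D_kI$. They lie in $A_E$ for a finitely generated extension $E\subseteq k$, where they generate a left ideal $I_0$. The left ideal $I_1=D_EI_0\cap A_E$ is finitely generated, so $zI_1\subseteq I_0$ for some monomial $z$. Now
$$AI_0\subseteq I\subseteq D_kI_0\cap A=AI_1,$$
where the equality holds because $\otimes_Ek$ preserves intersections. The module $AI_1/AI_0$ is finitely generated over the left Noetherian ring $A/Az$. Thus $I/AI_0$ is finitely generated, and so is $I$.
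\end{proof}

\begin{lem}\label{ajac}
Every simple $A$-module is finite-dimensional, and every finitely generated semiprime $A$-module has zero radical.
\end{lem}

\begin{proof}
Let $M$ be a finitely generated $A$-module and let $w\in M$ be annihilated by no monomial. We claim that $w$ has a nonzero image in a finite-dimensional simple quotient of $M$. By Lemma \ref{anoeth}, $M$ is the quotient of some $A^l$ by the rows of a finite matrix $G$. Let $u\in A^l$ represent $w$. Choose a finitely generated extension $E\subseteq k$ of $k_0$ such that $G$ and $u$ have entries in $A_E$. As $w$ is nonzero in $D_k\otimes_AM$, the triple $(E,G,u)$ is a system. Identify it with some $(E_i,G_i,u_i)$.

Since $k$ is uncountable, the inclusion $E_i\subseteq k$ extends to an embedding $K_i\to k$. So $\pi_i$ gives a surjective homomorphism $A\to M_{n_i}(k)$, which makes $k^{n_i}$ a simple $A$-module. By \eqref{witness}, $v_i$ defines a homomorphism $M\to k^{n_i}$ which does not annihilate $w$. This proves the claim.

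If $w\ne0$ is annihilated by a monomial, then $Aw$ has a nonzero submodule annihilated by some $z_i$. We have $A/z_iA\cong M_{n_i}(R_i)$ with $R_i=K_i\otimes k$. This commutative algebra has countable dimension, so it is Jacobson with all residue fields equal to $k$; see \cite{amitsur} or \cite[\S9.1]{mr}. Together with the claim, this shows that simple $A$-modules are finite-dimensional.

Suppose that $M$ is semiprime and $\rad M\ne0$. By the claim, $\rad M$ has a nonzero submodule annihilated by some $z_i$. By Lemma \ref{embed}, it embeds into the radical of a semiprime quotient of $M/z_iM$. This radical is zero, because all matrix rings over the Jacobson ring $R_i$ are strongly left Jacobson by \cite[Theorem 3]{matrix}.
\end{proof}

\begin{lem}\label{cprime}
Every completely prime left ideal of $B=M_n(A)[x_1,\ldots,x_d]$ is prime.
\end{lem}

\begin{proof}
If $I$ is completely prime, then every nonzero endomorphism of $B/I$ is injective \cite[Proposition 2.5]{reyes}. Write $x=(x_1,\ldots,x_d)$. By Morita equivalence it suffices to show that a nonzero finitely generated $A[x]$-module $M$ with this property is prime.

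Suppose that some $z=z_i$ annihilates a nonzero element of $M$. We have $A[x]/zA[x]\cong M_{n_i}(R)$, where $R=(K_i\otimes k)[x]$ is commutative and Noetherian. So $M$ has a prime submodule $N\cong(R/\mathfrak p)^{n_i}$ for a prime ideal $\mathfrak p$ of $R$. The elements of $M$ annihilated by powers of $z$ form a finitely generated submodule, so one power $z^s$ annihilates them all. Then $N\cap z^sM=0$. Hence a nonzero submodule of $N$ embeds into some $z^jM/z^{j+1}M$. By the statement on conjugation in Lemma \ref{normal}, multiplication by $z^j$ is an $A[x]$-linear map from $M/zM$ onto this module. Therefore $\mathfrak p$ lies in the support of $M/zM$, and there is a nonzero homomorphism $M/zM\to N$. The resulting endomorphism of $M$ is injective. So $M$ embeds into $N$ and is prime.

Otherwise $M$ embeds into its localization, which is a $D_k[x]$-module. Let $H$ be the annihilator of a nonzero submodule $N$. By \cite[2.1.16]{mr}, $D_k[x]H$ is an ideal of $D_k[x]$. It is generated by polynomials $h\in k[x]$, because $D_k$ is simple with center $k$. For each such $h$ there is a monomial $z$ with $zh\in H$, so $hN=0$. Multiplication by $h$ is then a noninjective endomorphism of $M$, whence $hM=0$. Thus $HM=0$.
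\end{proof}

We can now prove Theorem \ref{example}.

\begin{proof}
By Lemma \ref{anoeth}, $A$ is Noetherian. By Lemmas \ref{ajac} and \ref{weak}, the simple $B$-modules are finite-dimensional. By Lemma \ref{ajac}, the small algebra $M_n(A)$ is strongly left Jacobson. So Theorem \ref{main} gives claims (3) and (4), and together with Theorem \ref{uniform} it gives claim (1). Claim (2) follows from claim (3) and Lemma \ref{cprime}, since maximal left ideals are completely prime.
\end{proof}

\appendix
\def\appendixname{\!\!}
\section{Appendix: When a polynomial identity is necessary}

We will show that the failure found in \cite{cs} for the Weyl algebra is typical of the familiar non-PI algebras. A prime ideal is \textit{locally closed} if it is not the intersection of the prime ideals that properly contain it. A prime ideal $P$ of a Noetherian $k$-algebra $A$ is \textit{rational} if the center of the Goldie quotient ring of $A/P$ is algebraic over $k$. The Dixmier--Moeglin equivalence includes the assertion that rational prime ideals are locally closed.

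\begin{thm}\label{converse}
Let $k$ be an uncountable algebraically closed field of characteristic zero. Let $A$ be a small $k$-algebra in which every prime left ideal is an intersection of maximal left ideals.
\begin{enumerate}
\item Every locally closed prime ideal of $A$ has finite codimension. In particular, if $A$ is simple then $A\cong M_n(k)$.
\item If $A$ is Noetherian and its rational prime ideals are locally closed, then $A$ is PI.
\end{enumerate}
\end{thm}

Small PI algebras are Jacobson, hence strongly left Jacobson by \cite[Theorem C]{pi}. So for small Noetherian algebras over such a field that satisfy the Dixmier--Moeglin equivalence, claim (3) of Theorem \ref{main} holds for all $I$ iff $A$ is PI. For example, it holds for the enveloping algebra of a finite-dimensional complex Lie algebra only in the abelian case.

Lemma \ref{injective} is a counting argument of the kind used in \cite{amitsur} and \cite{megibben}.

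\begin{lem}\label{injective}
Let $A$ be a small algebra over an uncountable field $k$ and let $V$ be a faithful injective $A$-module with $\dim_kV<|k|$. Then $A$ has no infinite set of orthogonal idempotents, and $k[b]v$ is finite-dimensional for all $b\in A$ and $v\in V$.
\end{lem}

\begin{proof}
Given nonzero orthogonal idempotents $e_0,e_1,\ldots$, pick $0\ne v_j\in e_jV$. For each $\mu\in k$, injectivity gives $w_\mu\in V$ with $e_jw_\mu=\mu^jv_j$ for all $j$. The $w_\mu$ are linearly independent, a contradiction.

Right multiplication by $b$ on $A$ has fewer than $|k|$ eigenvalues. For every other $\mu\in k$, injectivity gives $(b-\mu)V=V$. So these $b-\mu$ act bijectively on the quotient of $V$ by its $k[b]$-torsion. For a nonzero $w$ in this quotient, the vectors $(b-\mu)^{-1}w$ would be linearly independent. Hence the quotient is zero.
\end{proof}

We can now prove Theorem \ref{converse}.

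\begin{proof}
(1) Passing to a factor ring, we may assume that $A$ is prime and that the intersection $J$ of its nonzero prime ideals is nonzero. (If there are none, $J=A$.) By hypothesis, $\rad A=0$. Every simple module $V$ with $JV\ne0$ is faithful. It is also injective. Indeed, a nonzero cyclic submodule of its injective hull is prime and so has zero radical. As all its nonzero submodules contain $V$, it equals $V$. Such a $V$ exists, so Lemma \ref{injective} applies.

Suppose that all elements of $J$ are algebraic. A nonzero left ideal inside $J$ is not nil, so it contains a nonzero idempotent. Let $I\subseteq J$ be a left ideal and $e\in I$ an idempotent. If $I(1-e)\ne0$, choose a nonzero idempotent $f$ in it. Then $(1-e)f\in I$ is a nonzero idempotent orthogonal to $e$, and we can add it to $e$. By Lemma \ref{injective} this process stops, so $I=Ae$ for some idempotent $e$. For $I=J$, primeness gives $e=1$. Thus $A$ is semisimple, prime and algebraic, i.e.\ $A\cong M_n(k)$.

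It remains to exclude a transcendental $a\in J$. As in Lemma \ref{generic}, write $A=A_0\otimes_{k_0}k$ with $|k_0|<|k|$ and $a\in A_0$, and choose $\lambda\in k$ transcendental over $k_0$. Put $E=k_0(\lambda)$ and $A_E=A_0\otimes_{k_0}E$. The element $a-\lambda$ is not left invertible in $A_E$. Otherwise $h(\lambda)(a-\lambda)=p(\lambda)$ with $h\in A_0[\lambda]$ and $0\ne p\in k_0[\lambda]$, and right substitution of $a$ for $\lambda$ gives $p(a)=0$.

Choose a maximal left ideal of $A_E$ containing $a-\lambda$ and a maximal left ideal of $A$ above it. We get a directional point $(V,v)$ of $A$ such that $av=\lambda v$ and $W=A_Ev$ is simple. Since $JV\ne0$, the module $V$ is injective over $A$. It is injective over $A_E$ because $A$ is free over $A_E$. As $V=kW$ is a sum of copies of $W$, its direct summand $W$ is injective too.

Write $\mu'$ for the derivative of $\mu\in E$ with respect to $\lambda$. Make $W\oplus W$ an $A_E$-module by letting $A_0$ act diagonally and setting $\mu(w_1,w_2)=(\mu w_1,\mu'w_1+\mu w_2)$. The submodule $0\oplus W$ has a complement. This complement is the graph of an $A_0$-linear map $\partial\colon W\to W$ with $\partial(\mu w)=\mu'w+\mu\partial w$.

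Since $\lambda v=av$, we have $A_0[\lambda]v=A_0v$. So $p\,\partial v=bv$ for some $0\ne p\in k_0[\lambda]$ and $b\in A_0$. The map $\Theta=p\,\partial$ commutes with $A_0$, whence $b^jv=\Theta^jv$ for all $j$. It satisfies $(a-\lambda)\Theta=\Theta(a-\lambda)+p$. Therefore, for $j\ge1$,
$$(a-\lambda)\Theta^jv\in jp\,\Theta^{j-1}v+\textstyle\sum_{l<j-1}E\,\Theta^lv.$$
By induction, $(a-\lambda)^jb^jv=j!\,p^jv\ne0$ and $(a-\lambda)^{j+1}b^jv=0$. So the vectors $b^jv$ are linearly independent over $k$, contrary to Lemma \ref{injective}.

(2) Suppose that $A$ is not PI. An ideal that is maximal among those with a non-PI factor ring is prime. Passing to this factor ring, we may assume that $A$ is prime and that all its proper factor rings are PI. By (1), the zero ideal is not locally closed, so it is not rational. Let $z$ be a transcendental central element of the quotient ring and put $\kappa=\max(\dim_kA,\aleph_0)<|k|$.

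Some nonzero $c\in A$ has $cz\in A$. Hence $P_\mu=A\cap(z-\mu)A[z]$ is a nonzero ideal of $A$ for every $\mu\in k$. Every PI algebra satisfies a power of a standard identity, and there are countably many of these. So one identity holds in $A/P_\mu$ for more than $\kappa$ values of $\mu$. Let $w\ne0$ be a value of this identity on $A$. For these $\mu$, the elements $w/(z-\mu)$ lie in $A[z]$ and are linearly independent. This contradicts $\dim_kA[z]\le\kappa$.
\end{proof}

\end{document}
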